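\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}{\sc Lemma}[section]
\newtheorem{corollary}{\sc Corollary}[section]
\newtheorem{proposition}{\sc Proposition}[section]
\newtheorem{dfn}{\sc Definition}
\theoremstyle{remark}
\newtheorem{remark}{\sc Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathcal R}
\newcommand{\K}{\mathcal K}
\newcommand{\HH}{\mathcal H}
\newcommand{\ba}{\mathbf a}
\newcommand{\bt}{\mathbf t}
\newcommand{\hdim}{\dim_{\mathcal H}}

\title[Mass transference for rectangles]
{A short proof of the mass transference principle from rectangles to rectangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The mass transference principle of Wang \& Wu starts from a ubiquitous system
of rectangles, shrinks the rectangles, and concludes that the resulting limsup
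set has full Hausdorff measure in an explicit dimension $s$.

We give a short proof. A cover of finite $s$-volume is encoded by one
integrable function, and Lebesgue differentiation of this function produces a
point of the limsup set which the cover misses. No Cantor subset, mass
distribution or Hausdorff content estimate is needed. Since the argument looks
at one rectangle at a time, ubiquity can be dropped: full measure of the bigger
limsup set already gives full Hausdorff measure, where earlier proofs gave the
dimension bound.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Balls vs rectangles}

\subsection{From Dirichlet to Minkowski}
By Dirichlet's theorem, the balls of radius $q^{-1-1/d}$ around the rational
points with denominator $q$ cover $\mathbb R^d$ infinitely often. Minkowski's
theorem lets the exponent vary with the direction.

\begin{theorem}[Minkowski]\label{mink}
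If $a_1,\dots,a_d>1$ have sum $d+1$, then for every $x\in\mathbb R^d$ the system
$|x_i-p_i/q|<q^{-a_i}$, $1\le i\le d$, can be solved in integers $p_i$ for
infinitely many $q\in\N$.
\end{theorem}

Raising the exponents shrinks these balls or rectangles, and the limsup set
becomes Lebesgue null. A mass transference principle bounds its Hausdorff
measure from below, using only the fact that the limsup set was large before
shrinking.

\subsection{Current situation}
The following works are the most relevant here.
\begin{itemize}
\item Beresnevich \& Velani \cite{BV} (2006): from balls to balls;
\item Wang, Wu \& Xu \cite{WWX} (2015): from balls to rectangles;
\item Allen \& Beresnevich \cite{ABe} (2018), Allen \& Baker \cite{ABa} (2019):
isotropic neighborhoods of resonant sets;
\item Wang \& Wu \cite{WW} (2021): from rectangles to rectangles;
\item Eriksson-Bique \cite{EB} (2022): a proof for balls by Hausdorff content;
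\item He \cite{He} (2024): a simpler proof for rectangles by Hausdorff content;
\item Li, Liao, Velani, Wang \& Zorin \cite{LLVWZ} (2024): the dimension bound
for rectangles with unbounded exponents.
\end{itemize}
This paper reproves the four transference theorems of \cite[Section 3]{WW} and
strengthens one of them. The argument consists of inequality \eqref{gain}, the
two lemmas of Section \ref{s:lemmas}, and Section \ref{s:main}.

\subsection{Notation}
\begin{itemize}
\item $B(x,r)$: an open ball; $\lambda B(x,r)=B(x,\lambda r)$;
\item $\Delta(\R,r)$: the open $r$-neighborhood of a set $\R$;
\item $\HH^s$, $\HH^s_\infty$, $\hdim$: Hausdorff measure, content and dimension;
\item $a\ll b$: $a\le Cb$, with $C$ depending only on the data fixed in
Section \ref{s:frame}; $a\asymp b$: $a\ll b\ll a$;
\item i.m.: infinitely many.
\end{itemize}

\section{Mass transference principle: known proofs}

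Nothing in this section is used later.

\subsection{Proof by a Cantor subset}
Wang \& Wu follow the scheme of \cite{BV}. They pack a ball with big
rectangles, shrink these, divide the result into balls, and repeat, with many
sublevels at each level. They then put a measure on the limiting Cantor set and
estimate it on every ball. Ubiquity supplies big rectangles of a common size.
Without it the rectangles are grouped by size, and the sum over the groups
costs an $\epsilon$ in the exponent.

\subsection{Proof by Hausdorff content}
The simplest earlier proof that we know is He's. Its first part is a general
theory, developed for all dimension functions and including the large
intersection property, of which the following is a special case.

\begin{theorem}[He {\cite[Theorem 2.4, Corollary 2.6]{He}}]\label{the}
Let $m$ be a $\delta$-Ahlfors regular measure on a compact metric space $X$,
and let $0<s\le\delta$ and $c>0$. If the open sets $E_n$ satisfy
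$\limsup_n\HH^s_\infty(E_n\cap B)>c\,m(B)$ for all balls $B$, then
$\HH^s(\limsup_n E_n)=\HH^s(X)$.
\end{theorem}

Its second part verifies this content bound for the union of a whole generation
of shrunk rectangles \cite[Theorem 2.8]{He}. Without ubiquity, the bound is
again obtained only below the critical exponent \cite[Theorem 2.10]{He}.

\subsection{Proof by differentiation}
Both proofs have to understand how many rectangles sit together inside a ball.
We compare a single shrunk rectangle with a single big one (Lemma \ref{comp}).
The comparison says that the proportion of the shrunk rectangle covered by
balls $U_j$ of radii $r_j$ is controlled by the average, over the big rectangle,
of
$$
g=\sum_j r_j^{\,s-\delta}\,\mathbf 1_{\lambda U_j}\qquad(1<\lambda\le 2),
$$
where $\delta$ is the dimension of the space. If $\sum_jr_j^s<\infty$, then $g$
is integrable, so these averages tend to $0$ at almost every point outside the
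balls $\lambda U_j$. One nested sequence of compact sets then gives an uncovered
point of the limsup set. This replaces both parts of He's proof.

Several ingredients have precedents. Working with covers rather than with a
measure on the limsup set is in the spirit of Falconer \cite{Fal},
Eriksson-Bique \cite{EB} and He \cite{He}, and a slight inflation of balls also
appears in \cite{EB}. The nested sequence is Baire's argument; using it to avoid
a family of balls with summable $s$-volume recalls the potential game of
\cite{FSU}. Lemma \ref{dens} is classical, and so is the passage from ubiquity
to full measure (see \cite{BDV}). What we have not seen elsewhere is
Lemma \ref{comp} and its use through $g$.

\section{Mass transference principle for rectangles: statements}

\subsection{Framework}\label{s:frame}
The setting is that of \cite{WW}. For $1\le i\le d$, the space $(X_i,|\cdot|_i)$
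is a bounded, locally compact metric space with a Borel probability measure
$m_i$ which is $\delta_i$-Ahlfors regular, $\delta_i>0$:
$$
m_i(B(x_i,r))\asymp r^{\delta_i}\qquad(x_i\in X_i,\ 0<r\le r_o).
$$
As $m_i(X_i)=1$, this extends to any bounded range of $r$, and $X_i$ is
separable. Give $X=\prod_iX_i$ the maximum metric and the measure
$m=\prod_im_i$, and put $\delta=\sum_i\delta_i$.

The resonant sets are products $\R_\alpha=\prod_i\R_{\alpha,i}\subset X$,
indexed by a countably infinite set $J$. They carry weights $\beta_\alpha>0$,
only finitely many of which lie below any given bound. Given integers
$u_n\ge\ell_n\to\infty$, put
$J_n=\{\alpha\in J:\ell_n\le\beta_\alpha\le u_n\}$. The function
$\rho:(0,\infty)\to(0,\infty)$ is non-increasing and tends to $0$ at infinity.
Fix $\ba\in(0,\infty)^d$ and $\bt\in[0,\infty)^d$, and write
$$
\Delta(\R_\alpha,\sigma^{\ba})=\prod_{i=1}^d\Delta(\R_{\alpha,i},\sigma^{a_i}).
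$$
For positive functions $\Psi=(\psi_1,\dots,\psi_d)$, the sets of interest are
\begin{align*}
W(\bt)&=\big\{x\in X: x\in\Delta(\R_\alpha,\rho(\beta_\alpha)^{\ba+\bt}),\
\text{i.m.}\ \alpha\in J\big\},\\
W(\Psi)&=\Big\{x\in X: x\in\prod_{i=1}^d
\Delta\big(\R_{\alpha,i},\rho(\beta_\alpha)^{a_i}\psi_i(\beta_\alpha)\big),\
\text{i.m.}\ \alpha\in J\Big\}.
\end{align*}
The following property is assumed throughout.

\begin{dfn}[$\kappa$-scaling property]
There is $0\le\kappa<1$ such that, with $\gamma_i=(1-\kappa)\delta_i$,
\begin{equation}\label{scal}
m_i\big(B(z,r)\cap\Delta(\R_{\alpha,i},\epsilon)\big)
\asymp r^{\delta_i}(\epsilon/r)^{\gamma_i}
\end{equation}
for all $i$, $\alpha\in J$, $z\in\R_{\alpha,i}$ and $0<\epsilon<r\le r_o$.
\end{dfn}

By Ahlfors regularity, \eqref{scal} also holds for $\epsilon=r$.

For $A>0$, split $\{1,\dots,d\}$ into $\K_1=\{k:a_k\ge A\}$,
$\K_2=\{k:a_k+t_k\le A\}\setminus\K_1$ and the remaining set $\K_3$. Put
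$$
s_A=\sum_{k\in\K_1\cup\K_2}\delta_k+\kappa\sum_{k\in\K_3}\delta_k
+(1-\kappa)\frac{\sum_{k\in\K_3}a_k\delta_k-\sum_{k\in\K_2}t_k\delta_k}{A}.
$$
The dimensional number of Wang \& Wu is
$$
s=s(\bt)=\min_{A\in\mathcal A}s_A,\qquad
\mathcal A=\{a_i,\ a_i+t_i:1\le i\le d\}.
$$

\subsection{Statements under ubiquity}
Let $G_n=\bigcup_{\alpha\in J_n}\Delta(\R_\alpha,\rho(u_n)^{\ba})$.

\begin{dfn}[Ubiquity for rectangles \cite{WW}]
Local ubiquity means that, for some $c>0$, every ball $B$ satisfies
$\limsup_{n}m(B\cap G_n)\ge c\,m(B)$. Uniform local ubiquity means that, for
some $c>0$, every ball $B$ satisfies $m(B\cap G_n)\ge c\,m(B)$ for all
$n\ge n_o(B)$.
\end{dfn}

\begin{theorem}[Wang \& Wu {\cite[Theorems 3.1, 3.2]{WW}}]\label{tub}
Under local ubiquity, $\hdim W(\bt)\ge s$ and
$\HH^s(B\cap W(\bt))=\HH^s(B)$ for every ball $B\subset X$.
\end{theorem}

Let $\mathcal U$ and $\widehat{\mathcal U}$ be the sets of accumulation points
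in $\mathbb R^d$ of $\big(\log\psi_i(u)/\log\rho(u)\big)_{1\le i\le d}$ along
$u=1,2,\dots$ and along $u=u_1,u_2,\dots$ respectively. When the $\psi_i$ are
non-increasing, both lie in $[0,\infty)^d$.

\begin{theorem}[Wang \& Wu {\cite[Theorem 3.3]{WW}}]\label{tgen}
Let the $\psi_i$ be non-increasing. Under uniform local ubiquity,
$\hdim W(\Psi)\ge s(\bt)$ for all $\bt\in\widehat{\mathcal U}$. The same holds
for all $\bt\in\mathcal U$ if
\begin{equation}\label{slow}
\log\rho(u_{n+1})/\log\rho(u_n)\to1 .
\end{equation}
\end{theorem}

\subsection{Statement under full measure}
Both theorems will follow from the next one.

\begin{theorem}\label{tmain}
Let $(\R_n)_{n\ge1}$ be a sequence of resonant sets, repetitions allowed, and
let $0<\sigma_n\to0$. If
\begin{equation}\label{full}
m\Big(\limsup_{n\to\infty}\Delta(\R_n,\sigma_n^{\ba})\Big)=1,
\end{equation}
then $W=\limsup_{n}\Delta(\R_n,\sigma_n^{\ba+\bt})$ satisfies
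$$
\HH^s(B\cap W)=\HH^s(B)>0\quad\text{for every ball } B\subset X .
$$
In particular $\hdim W\ge s$.
\end{theorem}

Enumerating $J$ and taking the numbers $\rho(\beta_\alpha)$ as the $\sigma_n$
gives $W=W(\bt)$. The dimension bound is then \cite[Theorem 3.4]{WW}. The
measure statement under \eqref{full} alone appears to be new. Note that the
exponents $\ba+\bt$ are fixed: for exponents that merely converge, no such
statement can hold \cite{LLVWZ}. As in \cite{WW}, constant factors in the
sidelengths are allowed; see Remark \ref{const}.

\subsection{A formula for the dimensional number}
For $A\ge0$ put
$$
h(A)=\sum_{i=1}^d\gamma_i\big(\min\{A,a_i+t_i\}-\min\{A,a_i\}\big).
$$

\begin{proposition}\label{pdim}
One has $\delta-s=\max_{A>0}h(A)/A$, and the maximum is attained at one of the
points $a_i+t_i$.
\end{proposition}

The second assertion recovers \cite[Proposition 3.1]{WW}.

\section{Geometric meaning of the dimensional number}

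\begin{proof}[Proof of Proposition \ref{pdim}]
The $i$th bracket in $h(A)$ equals $0$, $t_i$ or $A-a_i$ according as $i$ lies
in $\K_1$, $\K_2$ or $\K_3$. Hence $s_A=\delta-h(A)/A$. Let $\theta\ge0$ be the
largest value of $h(A)/A$ at the points $a_i+t_i$. Then $h(A)\le\theta A$ on the
set $\{0,a_1+t_1,\dots,a_d+t_d\}$. The function $h$ is convex between
consecutive points of this set and constant after the last one. So
$h(A)\le\theta A$ for all $A>0$, and $s=\delta-\theta$.
\end{proof}

Since $0\le h(A)<\delta A$, we have $0<s\le\delta$, and $s=\delta$ exactly when
$\bt=\mathbf 0$.

For $\sigma,r\in(0,1)$, write $r=\sigma^A$ with $A>0$. The proposition gives
\begin{equation}\label{gain}
\prod_{i=1}^d\left(\frac{\max\{\sigma^{a_i},r\}}
{\max\{\sigma^{a_i+t_i},r\}}\right)^{\gamma_i}
=\sigma^{-h(A)}=r^{-h(A)/A}\le r^{s-\delta}.
\end{equation}
This can be read as follows. At resolution $r$, a neighborhood of thickness $b$
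looks like one of thickness $\max\{b,r\}$. So the left side is the gain in
density, seen at resolution $r$, when the mass of a big rectangle is moved to
the shrunk one. The number $s$ is the largest for which the gain never exceeds
$r^{s-\delta}$.

\section{Two lemmas on rectangles}\label{s:lemmas}

For $x\in X$ and $\sigma>0$, put
$$
P(x,\sigma)=\prod_{i=1}^dB(x_i,3\sigma^{a_i}).
$$
The first lemma is a case of Lebesgue's differentiation theorem for doubling
measures \cite[Theorem 1.8]{Hei}. We recall how it follows from the
$5r$-covering lemma \cite[Theorem 1.2]{Hei}: in a metric space, any family of
balls with bounded radii has a disjoint subfamily whose $5$-fold dilates cover
the union of the family.

\begin{lemma}[Density lemma]\label{dens}
Let $g:X\to[0,\infty]$ be Borel and integrable. For $m$-almost every $x$ with
$g(x)=0$,
$$
\lim_{\sigma\to0}\frac1{m(P(x,\sigma))}\int_{P(x,\sigma)}g\,dm=0.
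$$
\end{lemma}

\begin{proof}
Let $a=\min_ia_i$. Then $D(x,y)=\max_i(|x_i-y_i|_i/3)^{a/a_i}$ is a metric
giving the topology of $X$. Its ball of center $x$ and radius $\sigma^a$ is
$P(x,\sigma)$, which has measure $\asymp\sigma^{\sum_ia_i\delta_i}$ for bounded
$\sigma$. So $m$ is doubling for $D$.

Fix $\tau,\epsilon>0$, and let $Z$ be the set of zeros of $g$ at which the upper
limit of the averages exceeds $\tau$. By outer regularity of the finite measure
$g\,dm$, there is an open $O\supset\{g=0\}$ with $\int_Og\,dm<\epsilon$. The set
$Z$ is covered by $D$-balls $P\subset O$ of radius at most $1$ with
$\tau m(P)<\int_Pg\,dm$. By the $5r$-covering lemma, $Z$ has outer measure
$\ll\epsilon/\tau$. Let $\epsilon\to0$ and then $\tau\to0$.
\end{proof}

The second lemma is the only place where the scaling property is used.

\begin{lemma}[Comparison lemma]\label{comp}
Let $\R=\prod_i\R_i$ be a resonant set, and let $\sigma\in(0,1)$ satisfy
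$5\sigma^{a_i}\le r_o$ for all $i$. Let $x\in\Delta(\R,\sigma^{\ba})$ and
$P=P(x,\sigma)$. Then there is a non-empty open set
$S\subset P\cap\Delta(\R,\sigma^{\ba+\bt})$ such that
$$
\frac{m(S\cap\lambda'U)}{m(S)}\ll
\frac{r^{s-\delta}}{(\lambda-\lambda')^{\delta}}\cdot
\frac{m(P\cap\lambda U)}{m(P)}
$$
for every ball $U$ of radius $r<1$ and all $1\le\lambda'<\lambda\le2$.
\end{lemma}

\begin{proof}
Write $b_i=\sigma^{a_i}$ and $e_i=\sigma^{a_i+t_i}\le b_i$. Choose
$z_i\in\R_i$ with $|x_i-z_i|_i<b_i$, and set
$$
S=\prod_{i=1}^dS_i,\qquad
S_i=B(z_i,b_i)\cap\Delta(\R_i,e_i)\subset B(x_i,2b_i).
$$
By Ahlfors regularity and \eqref{scal},
\begin{equation}\label{c0}
m(P)\asymp\prod_ib_i^{\delta_i},\qquad
m(S)\asymp\prod_ib_i^{\delta_i}(e_i/b_i)^{\gamma_i}.
\end{equation}
Given $U=\prod_iU_i$, we may assume that there is a point $y\in S\cap\lambda'U$.
Put $v_i=\min\{b_i,r\}$.

The ball $B(y_i,(\lambda-\lambda')v_i)$ lies in both $B(x_i,3b_i)$ and
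$\lambda U_i$. Hence
\begin{equation}\label{c1}
m(P\cap\lambda U)\gg(\lambda-\lambda')^{\delta}\prod_iv_i^{\delta_i}.
\end{equation}

On the other hand, $S_i\cap\lambda'U_i\subset B(y_i,4v_i)\cap\Delta(\R_i,e_i)$.
If $v_i\le e_i$, this set has measure $\ll v_i^{\delta_i}$. If $v_i>e_i$, choose
$w_i\in\R_i$ with $|y_i-w_i|_i<e_i$. Then $B(y_i,4v_i)\subset B(w_i,5v_i)$, and
by \eqref{scal} the set has measure $\ll v_i^{\delta_i}(e_i/v_i)^{\gamma_i}$.
Since $\min\{e_i,v_i\}=\min\{e_i,r\}$, the two cases together give
\begin{equation}\label{c2}
m(S\cap\lambda'U)\ll\prod_iv_i^{\delta_i}
\left(\frac{\min\{e_i,r\}}{\min\{b_i,r\}}\right)^{\gamma_i}.
\end{equation}
From \eqref{c0}--\eqref{c2} and the identity $b/\min\{b,r\}=\max\{b,r\}/r$,
\begin{align*}
(\lambda-\lambda')^{\delta}\,\frac{m(S\cap\lambda'U)}{m(P\cap\lambda U)}
\cdot\frac{m(P)}{m(S)}
&\ll\prod_i\left(\frac{\min\{e_i,r\}}{\min\{b_i,r\}}\cdot
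\frac{b_i}{e_i}\right)^{\gamma_i}\\
&=\prod_i\left(\frac{\max\{b_i,r\}}{\max\{e_i,r\}}\right)^{\gamma_i}.
\end{align*}
By \eqref{gain}, the last product is at most $r^{s-\delta}$.
\end{proof}

\section{Proof: Hausdorff measure under full measure}\label{s:main}

We prove Theorem \ref{tmain}. If $\bt=\mathbf 0$, then $s=\delta$ and $m(W)=1$,
and the theorem holds because a $\delta$-Ahlfors regular measure is comparable
to $\HH^\delta$. So let $\bt\neq\mathbf 0$, whence $0<s<\delta$. It suffices to
show that $\HH^s(B\cap W)=\infty$ for every ball $B$. Write
$E_n=\Delta(\R_n,\sigma_n^{\ba+\bt})$.

\medskip
\noindent{\em Step 1. Fixing a cover.}
Suppose that $\HH^s(B\cap W)<\infty$. Then there is $M<\infty$ such that, for
every $\eta\in(0,1)$, the set $B\cap W$ can be covered by countably many open
balls $U_j$ with radii $r_j<\eta$ and $\sum_jr_j^s\le M$. Such a cover has
$\sum_jm(2U_j)\ll\eta^{\delta-s}M$, so we can fix one with
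$\sum_jm(2U_j)<m(B)$. For $1\le\lambda\le2$, put
$$
F_\lambda=X\setminus\bigcup_j\lambda U_j .
$$
These sets are closed and contained in $F_1$, and
\begin{equation}\label{start}
m(B\cap F_2)>0,\qquad B\cap W\cap F_1=\emptyset .
\end{equation}

\medskip
\noindent{\em Step 2. Finding a shrunk rectangle that is not covered.}

\smallskip
\noindent{\bf Claim.} {\em Let $1\le\lambda'<\lambda\le2$ and $k\in\N$, and let
$V$ be open with $m(V\cap F_\lambda)>0$. Then there are $n\ge k$ and an open set
$V'$ with compact closure $\overline{V'}\subset V\cap E_n$ such that
$m(V'\cap F_{\lambda'})>0$.}
\smallskip

Indeed, the function
$$
g=\sum_jr_j^{\,s-\delta}\,\mathbf 1_{\lambda U_j}
$$
vanishes on $F_\lambda$ and has $\int g\,dm\ll\sum_jr_j^s<\infty$. By
\eqref{full} and Lemma \ref{dens}, we can choose $x\in V\cap F_\lambda$ which
lies in $\Delta(\R_n,\sigma_n^{\ba})$ for infinitely many $n$, and at which the
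averages of $g$ tend to $0$. For large such $n$, let $P_n=P(x,\sigma_n)$ and let
$S_n\subset P_n\cap E_n$ be the set given by Lemma \ref{comp}. Summing the
inequality of that lemma over the balls $U_j$ gives
$$
\frac{m(S_n\setminus F_{\lambda'})}{m(S_n)}
\le\sum_j\frac{m(S_n\cap\lambda'U_j)}{m(S_n)}
\ll\frac{1}{(\lambda-\lambda')^{\delta}}\cdot\frac1{m(P_n)}\int_{P_n}g\,dm
\longrightarrow0 .
$$
So for some $n\ge k$ we have both $P_n\subset V$ and
$m(S_n\cap F_{\lambda'})>0$. As $X$ is locally compact and separable, $S_n$ is a
countable union of open sets with compact closures contained in $S_n$. One of
them meets $F_{\lambda'}$ in positive measure, and we take it as $V'$.

\medskip
\noindent{\em Step 3. Finding a point that is not covered.}
Let $\lambda_k=1+1/k$ and $V_1=B$. Starting from \eqref{start}, the Claim gives
successively integers $n_k\ge k$ and open sets $V_{k+1}$ with compact closures
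such that
$$
\overline{V_{k+1}}\subset V_k\cap E_{n_k},\qquad
m(V_{k+1}\cap F_{\lambda_{k+1}})>0 .
$$
The compact sets $\overline{V_{k+1}}\cap F_1$ are non-empty and decreasing, so
they have a common point. It lies in $B$, in $F_1$ and in every $E_{n_k}$, hence
in $B\cap W\cap F_1$. This contradicts \eqref{start}. \qed

\begin{remark}\label{const}
Theorem \ref{tmain} remains true with sidelengths $C\sigma_n^{a_i}$ in
\eqref{full} and $C'\sigma_n^{a_i+t_i}$ in $W$, for any $C,C'>0$. We may assume
$C\ge1\ge C'$. Replace $3$ by $3C$ in the definitions of $P(x,\sigma)$ and $D$.
In Lemma \ref{comp} take $b_i=C\sigma^{a_i}$ and $e_i=C'\sigma^{a_i+t_i}$, with
$\sigma$ so small that $5b_i\le r_o$. The last product in its proof grows by a
factor of at most $(C/C')^\delta$, and Steps 1--3 are unchanged. If
$\bt=\mathbf 0$, then \eqref{c0} gives $m(S)\gg(C'/C)^\delta m(P)$. So
Lemma \ref{dens}, applied to the indicator of $\bigcup_{n\ge k}E_n$, shows that
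this union has full measure for each $k$, and again $m(W)=1$.
\end{remark}

\section{Proof: the theorems under ubiquity}

\subsection{From ubiquity to full measure}
Let $\mathcal N\subset\N$ be an infinite set such that
\begin{equation}\label{sub}
\limsup_{n\in\mathcal N}m(B\cap G_n)\ge c\,m(B)\quad\text{for every ball }B.
\end{equation}
Since $m$ is finite, $G=\limsup_{n\in\mathcal N}G_n$ satisfies
$m(B\cap G)\ge c\,m(B)$ for every ball $B$. Lemma \ref{dens}, with exponents
$(1,\dots,1)$ and $g=\mathbf 1_G$, shows that $m(G)=1$.

List the pairs $(\R_\alpha,\rho(u_n))$ with $n\in\mathcal N$ and $\alpha\in J_n$
in a sequence. Each $J_n$ is finite, so the second entries tend to $0$, and
$m(G)=1$ is condition \eqref{full}. Hence, for every $\bt\in[0,\infty)^d$, the
conclusion of Theorem \ref{tmain} holds for
$$
W_{\mathcal N}(\bt)=\limsup_{n\in\mathcal N}\bigcup_{\alpha\in J_n}
\Delta(\R_\alpha,\rho(u_n)^{\ba+\bt}).
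$$
Because $\ell_n\to\infty$, each $\alpha$ belongs to only finitely many $J_n$. So
membership in $W_{\mathcal N}(\bt)$ involves infinitely many distinct $\alpha$.

\subsection{Hausdorff measure and dimension}
Local ubiquity is \eqref{sub} with $\mathcal N=\N$. Since
$\rho(u_n)\le\rho(\beta_\alpha)$ for $\alpha\in J_n$, we have
$W_{\N}(\bt)\subset W(\bt)$. This proves Theorem \ref{tub}. \qed

\subsection{General case}
As in \cite{WW}, we pass to a subsequence. Let $\bt$ be as in
Theorem \ref{tgen}, fix $\epsilon>0$, and put
$\bt'=(t_1+\epsilon,\dots,t_d+\epsilon)$ and
$$
\mathcal N=\{n:\psi_i(u_n)\ge\rho(u_n)^{t_i+\epsilon}\text{ for all }i\}.
$$
If $\bt\in\widehat{\mathcal U}$, then $\mathcal N$ is clearly infinite. Suppose
that $\bt\in\mathcal U$ and that \eqref{slow} holds. There are arbitrarily large
integers $k$ with $\psi_i(k)\ge\rho(k)^{t_i+\epsilon/2}$ for all $i$. For such
$k$, let $n$ be the largest index with $u_n\le k$. Then $n\to\infty$ with $k$,
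and for large $k$,
$$
\psi_i(u_n)\ge\psi_i(k)\ge\rho(k)^{t_i+\epsilon/2}
\ge\rho(u_{n+1})^{t_i+\epsilon/2}\ge\rho(u_n)^{t_i+\epsilon}.
$$
So $\mathcal N$ is infinite in this case too.

Uniform ubiquity now gives \eqref{sub}, and the monotonicity of $\rho$ and
$\psi_i$ gives $W_{\mathcal N}(\bt')\subset W(\Psi)$. Thus
$\hdim W(\Psi)\ge s(\bt')$. Replacing $\bt$ by $\bt'$ raises $h(A)$ by at most
$\delta\epsilon$, and leaves it equal to $0$ for $A\le\min_ia_i$. By
Proposition \ref{pdim}, $s(\bt')\ge s(\bt)-\delta\epsilon/\min_ia_i$. Letting
$\epsilon\to0$ proves Theorem \ref{tgen}. \qed

\section{Application: simultaneous approximation without ubiquity}

For $\tau_1,\dots,\tau_d>0$ with $\sum_i\tau_i>1$, let $W_\tau$ be the set of
$x\in[0,1]^d$ such that $\operatorname{dist}(qx_i,\mathbb Z)<q^{-\tau_i}$,
$1\le i\le d$, for infinitely many $q\in\N$. Rynne \cite{Ryn} proved that its
dimension is
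$$
\zeta=\min_{1\le i\le d}\zeta_i,\qquad
\zeta_i=\frac{d+1+\sum_{k}\max\{\tau_i-\tau_k,0\}}{1+\tau_i}.
$$
The following also results from \cite{WW}, after a counting argument that
establishes ubiquity. Here Minkowski's theorem is enough.

\begin{corollary}
$\HH^\zeta(B\cap W_\tau)=\infty$ for every ball $B$ of $[0,1]^d$.
\end{corollary}

\begin{proof}
Choose $L>0$ with $\sum_i\min\{\tau_i,L\}=1$, and put
$a_i=1+\min\{\tau_i,L\}$ and $t_i=1+\tau_i-a_i$, so that $\bt\ne\mathbf 0$. Take
as resonant sets the points $(p_1/q,\dots,p_d/q)\in[0,1]^d$, with $\sigma=1/q$,
$\kappa=0$ and $\delta_i=1$. Theorem \ref{mink} gives \eqref{full}, so by
Theorem \ref{tmain} it remains to check that $s=\zeta$.

By Proposition \ref{pdim}, $s$ is the least of the numbers $d-h(A)/A$ with
$A=1+\tau_i$. For such $A$,
$$
\zeta_i=d-\frac{h(A)}A+\frac{d+1-\sum_k\min\{A,a_k\}}{A}.
$$
If $\tau_i\ge L$, the last term vanishes. If $\tau_i<L$, it is non-negative and
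$h(A)=0$; since $s<d$, such an index attains neither minimum. Hence $s=\zeta$.
\end{proof}

\end{document}
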